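# The genus two DAHA is the universal deformation of the genus two character variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arthamonov proved that the genus two DAHA $\mathcal A_{q,t}$ is a flat deformation of the $SL_2$ character variety of a closed genus two surface. We prove that it is universal: every formal Poisson deformation and every quantization of this variety arises from it by a unique substitution of parameters. In genus at least three the skein algebra itself is universal, so there is no formal analogue of $t$. We also determine the singularities of the classical limit for every $t$ and construct a simultaneous symplectic resolution.

## 1. Introduction

For $g\ge2$, let $\mathfrak X_g$ be the $SL_2(\mathbb C)$ character variety of a closed surface of genus $g$. Let $\mathcal O_g$ be its coordinate ring, with the Goldman bracket.

### Previous results

Arthamonov and Shakirov [AS] introduced $\mathcal A_{q,t}$, and Cooke and Samuelson [CS] identified its specialization $t=q$ with the genus two skein algebra. The main theorem of [A] says that $\mathcal A_{q,t}$ is a flat deformation of $\mathcal O_2$, and that $\mathcal A_{q=1,t}$ is a flat Poisson deformation of it.

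Later work gives a cluster realization [A+], fixed loci of finite groups [AP], a categorification [AMS], and a shorter presentation for generic parameters [Sa]. To my knowledge, two problems raised in [A] have remained open.

* **Classify the flat deformations of skein algebras** [A, §1]. A universality theorem is known for the rank one DAHA [Ob]. The search for $(q,t)$-deformations in higher genus motivated [Gu]. Namikawa [Na] proved abstractly that Poisson deformations of affine symplectic varieties are unobstructed. Losev [Lo] classified filtered quantizations in the conical setting, which is not the setting here.
* **Relate $\mathcal A_{q=1,t}$ to the symplectic resolution of $\mathfrak X_2$** [A, §7.1]. This resolution is the blow-up of the reduced singular locus [BS, LS].

We solve the first problem formally at $q=1$ for all $g\geq 2$, and we solve the second globally.

### New results

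Put
$$v=q^{1/4},\qquad s=(q/t)^{1/2}+(t/q)^{1/2}.$$
Arthamonov's basis spans a free $\mathbb C[v^{\pm1},s]$-form $\mathbf A_2$ of $\mathcal A_{q,t}$ (see §2). For $g\ge3$, let $\mathbf A_g$ be the skein algebra over $\mathbb C[v^{\pm1}]$ with Kauffman parameter $-v$. It is free, and $\mathbf A_g/(v-1)=\mathcal O_g$ [Pr, CM]. Give each $\mathbf A_g$ the bracket
$$\{a,b\}=\frac{ab-ba}{4(v-1)}.$$
It induces a nonzero multiple of the Goldman bracket on $\mathcal O_g$ [A, BFK], and we use this normalization.

Let $(\Lambda,\mathfrak m)$ be a complete local Noetherian $\mathbb C$-algebra with residue field $\mathbb C$, and let $h\in\mathfrak m$. A **$(\Lambda,h)$-deformation** of $\mathcal O_g$ consists of a $\Lambda$-bilinear associative product and Lie bracket on $\mathcal O_g\widehat\otimes\Lambda$ such that:

* both reduce modulo $\mathfrak m$ to those of $\mathcal O_g$;
* each $\{a,\cdot\}$ is a derivation of the product;
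* $ab-ba=h\{a,b\}$.

Isomorphisms are required to be the identity modulo $\mathfrak m$. For $h=0$ these are the formal Poisson deformations. For $\Lambda=\mathbb C[[h]]$ they are the quantizations.

A **parameter** $\mathbf p$ is a pair $(\lambda,\sigma)\in(1+\mathfrak m)\times(2+\mathfrak m)$ if $g=2$, and an element $\lambda\in1+\mathfrak m$ if $g\ge3$. Let $\mathbf A_g(\mathbf p)$ be the completed base change of $\mathbf A_g$ along $v\mapsto1+\lambda h/4$ and $s\mapsto\sigma$, with bracket $\lambda\{\,,\}$. It is a $(\Lambda,h)$-deformation.

**Theorem 1.** *For $g\ge2$, every $(\Lambda,h)$-deformation of $\mathcal O_g$ is isomorphic to $\mathbf A_g(\mathbf p)$ for a unique $\mathbf p$.*

In particular, the mapping class group action lifts to every such deformation. It is essential to use $s$, because $\partial s/\partial t=0$ at $q=t=1$.

**Corollary 2.** *Let $\mathcal D$ be any quantization of $\mathcal O_g$, for example the completed skein algebra. Then $HH^2_{\mathbb C[[h]]}(\mathcal D)[h^{-1}]$ has dimension $2$ over $\mathbb C((h))$ if $g=2$, and dimension $1$ if $g\ge3$.*

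Next let $\mathcal X=\operatorname{Spec}\mathbf A_2/(v-1)$, with fibres $X_s$ over the $s$-line. Thus $X_2=\mathfrak X_2$. Rename the fifteen generators of [A] as
$$a_{i,i+1}=O_i,\qquad a_{i,i+2}=O_{i,i+1},\qquad a_{i,i+3}=O_{i,i+1,i+2},$$
where indices are taken modulo 6 and $a_{ij}=a_{ji}$.

Let $U$ be the space of upper unipotent $6\times6$ matrices $S$, with entries $S_{ij}=a_{ij}$ for $i<j$. Put $\Omega=S-S^\top$. Let $p_{ij}$ be the Pfaffian of $\Omega$ with rows and columns $i,j$ deleted. Let $\Omega^\#$ be the skew matrix with entries $(-1)^{i+j}p_{ij}$ for $i<j$, so that $\Omega^\#\Omega=\operatorname{Pf}\Omega$.

**Theorem 3.**

1. *$\mathcal X$ is the closed subscheme of $U\times\mathbb A^1$ defined by*
$$\Omega^\#=s(S^{-1}-S^{-\top}),\qquad (S^{-1}-S^{-\top})\,\Omega=s^2.\tag{1}$$
2. *Every $X_s$ is an irreducible normal sixfold with symplectic singularities. It is smooth exactly when $s\notin\{0,\pm2\}$, that is, when $t\neq\pm1$. We have $X_{-2}\cong X_2$. The only singular point of $X_0$ is $S=1$. There $X_0$ is analytically isomorphic to the closure of the minimal nilpotent orbit of $\mathfrak{so}_6$ at its vertex.*
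3. *After the base change $s=\tau+\tau^{-1}$, there is an explicit projective morphism $\pi:\mathcal Y\to\mathcal X\times_{\mathbb A^1}\mathbb C^*$ with $\mathcal Y$ smooth and symplectic over $\mathbb C^*$. Each $Y_\tau\to X_s$ is a symplectic resolution, and it is an isomorphism if $\tau^4\ne1$. The fibre $Y_1$ is the blow-up of the reduced singular locus of $\mathfrak X_2$.*

So Arthamonov's varieties are smooth deformations of the symplectic resolution of $\mathfrak X_2$. This confirms the expectation in [A, §7.1].

**Scope and credit.** Theorem 1 does not classify deformations at a fixed complex number $q\ne1$. We take the theorems of [A] as input and use no further computer calculation.

The braid action and Poisson bracket on unipotent matrices go back to Nelson–Regge, Dubrovin, Ugaglia and Bondal. Lemmas 5 and 8 are versions of results of Bondal [Bo], reproved here. Unipotent matrices and Bondal's groupoid were applied to genus two in [ChS]. Our resolution is modelled on the Grothendieck–Springer resolution. Treating Poisson and quantum deformations together through $ab-ba=h\{a,b\}$ is a device of Livernet–Loday and Beilinson–Drinfeld.

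## 2. Input from Arthamonov's paper

**(A1)** [A, Thm. 39, Cor. 40]. The algebra $\mathcal A_{q,t}$ has a monomial basis, containing $1$ and the generators, with structure constants in $\mathbb C[q^{\pm1/4},t^{\pm1/4}]$. Setting $q^{1/4}=1$ gives the commutative $\mathbb C(t^{1/4})$-algebra $\mathcal A_{q=1,t}$. Setting also $t^{1/4}=1$ gives $\mathcal A_{q=t=1}$.

**(A2)** [A, Def. 11, Thm. 24, Prop. 30, Cor. 44]. The algebra $\mathcal A_{q=1,t}$ is a domain. There is a Poisson isomorphism $\mathcal A_{q=t=1}\cong\mathcal O_2$ sending the generators to trace functions. With $s=t^{1/2}+t^{-1/2}$ and $s=2$ respectively, these two commutative algebras are presented by nineteen relations. In our notation, eighteen are the cyclic shifts of
$$\begin{gathered}p_{12}=sa_{12},\qquad p_{13}=s(a_{12}a_{23}-a_{13}),\\ p_{14}=s(a_{14}-a_{12}a_{24}-a_{13}a_{34}+a_{12}a_{23}a_{34}).\end{gathered}\tag{2}$$
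The last one is
$$\begin{aligned}&a_{14}a_{25}a_{36}-\sum_{i=1}^3a_{i,i+1}a_{i+3,i+4}a_{i+2,i+5}-a_{12}a_{34}a_{56}-a_{23}a_{45}a_{16}\\&\qquad+\frac s2\sum_{i=1}^6a_{i,i+2}(a_{i,i+1}a_{i+1,i+2}-a_{i,i+2})+s^3=0.\end{aligned}\tag{3}$$

**(A3)** [A, Lemma 4, Prop. 7, Thm. 8]. The mapping class group acts on $\mathcal A_{q,t}$ by formulas with coefficients in $\mathbb C[v^{\pm1}]$. The action includes the shift $\rho:a_{ij}\mapsto a_{i+1,j+1}$ and Dehn twists $d_1,\dots,d_5$. At $v=1$, for $m\ne k,k+1$,
$$d_k(a_{km})=a_{k+1,m},\qquad d_k(a_{k+1,m})=a_{k,k+1}a_{k+1,m}-a_{km},$$
and $d_k$ fixes the other generators.

**(A4)** [A, first column of Table 1, shifted by $\rho$]. At $v=1$, for $a=a_{k,k+1}$ and $m\neq k,k+1$,
$$\{a,a_{km}\}=\tfrac a2a_{km}-a_{k+1,m},\qquad\{a,a_{k+1,m}\}=a_{km}-\tfrac a2a_{k+1,m},$$
and $a$ Poisson commutes with the other generators.

The defining relations of $\mathcal A_{q,t}$ have coefficients in $\mathbb C(v,s)$, as also noted in [Sa, §3.2]. Indeed, $t$ enters them only through
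$$t^{-1/2}(q+t)=q^{1/2}s,\qquad (t+1)(q^2+t)/(qt)=s^2-2+q+q^{-1}.$$
So the structure constants lie in $\mathbb C(v,s)$. By (A1) they are integral over the normal ring $\mathbb C[v^{\pm1},s]$, and hence belong to it. This defines $\mathbf A_2$.

It follows that $\mathcal X$ is an integral closed subscheme of $U\times\mathbb A^1$, flat over $\mathbb A^1$. The maps $\rho$ and $d_k$ act on it by Poisson automorphisms.

## 3. The matrix equations

Let $G=SL_6$ and $V=\mathbb C^6$. Regard $\beta\in G$ as the bilinear form $\beta(x,y)=x^\top\beta y$, and let $G$ act on itself by $\beta\mapsto g^\top\beta g$. Put
$$\Omega=\beta-\beta^\top,\qquad Q=\beta+\beta^\top,\qquad M=\beta^{-1}\beta^\top.$$
Then $\beta(x,My)=\beta(y,x)$.

Let $\mathcal W\subset G\times\mathbb A^1$ be defined by (1), with $\beta$ in place of $S$. It is $G$-invariant, because
$$(g^\top\Omega g)^\#=\det(g)\,g^{-1}\Omega^\#g^{-\top}.\tag{4}$$
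On $\mathcal W$ we have $\operatorname{Pf}\Omega=s^3$. The second equation in (1) is equivalent to
$$M+M^{-1}=2-s^2.\tag{5}$$
Let $\mathcal Z=\mathcal W\cap(U\times\mathbb A^1)$. We write $W_s$ and $Z_s$ for the fibres.

**Lemma 4.** *We have $\mathcal X\subset\mathcal Z$. These schemes have the same generic fibre and the same fibres over $s=\pm2$. Also $X_{-2}\cong X_2$.*

*Proof.* Put $F=\Omega^\#-s(S^{-1}-S^{-\top})$. The three relations (2) say that $F_{12}=F_{13}=F_{14}=0$. The shifts of the first give $F_{k,k+1}=0$ on $\mathcal X$ for $1\le k\le5$.

By (A3), $d_k(S)=P_k^\top SP_k$. Here $P_k\in G$ is the identity except for the block
$$\begin{pmatrix}0&-1\\1&a_{k,k+1}\end{pmatrix}$$
in rows and columns $k,k+1$. By (4), $d_k(F)=P_k^{-1}FP_k^{-\top}$. Hence, for $i<k$,
$$d_k(F_{ik})=a_{k,k+1}F_{ik}+F_{i,k+1}.$$
Induction on $k$ gives $F=0$ on $\mathcal X$.

We have $\operatorname{Pf}(\Omega^\#)=-(\operatorname{Pf}\Omega)^2$ and $S^{-1}-S^{-\top}=-S^{-1}\Omega S^{-\top}$. Taking Pfaffians therefore gives $(\operatorname{Pf}\Omega)^2=s^3\operatorname{Pf}\Omega$. At the trivial character all $a_{ij}=2$, so $\operatorname{Pf}\Omega=8\neq0$. Since $\mathcal X$ is integral, $\operatorname{Pf}\Omega=s^3$. Multiplying $F=0$ by $\Omega$ and cancelling $s$ gives the second equation in (1). Thus $\mathcal X\subset\mathcal Z$.

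Conversely, define $P$ by $Pe_j=e_{j+1}-a_{1,j+1}e_1$ for $j\le5$, and $Pe_6=-e_1$. Then $\det P=1$ and $\rho(S)=P^\top SP$ identically on $U$. So $\rho$ preserves $\mathcal Z$, and all cyclic shifts of (2) hold on $\mathcal Z$.

The first line of (3) is minus the sum of the six terms of $\operatorname{Pf}\Omega$ containing no factor $a_{i,i+2}$. Each of the other nine terms contains exactly two such factors, so their sum is $-\frac12\sum_ia_{i,i+2}p_{i,i+2}$. Modulo the shifts of (2), relation (3) thus reads $s^3-\operatorname{Pf}\Omega=0$, which holds on $\mathcal Z$. By (A2), the generic fibres agree and $Z_2=X_2$.

Finally let $J=\operatorname{diag}(-1,1,\dots,1)$. By (4), the involution $(S,s)\mapsto(JSJ,-s)$ preserves $\mathcal Z$. It therefore preserves $\mathcal X$, which is the closure of the generic fibre. This gives the assertions at $s=-2$. ∎

*Remark.* At $t=-1$ the nineteen relations reduce to the Plücker relations $p_{ij}=0$, which define a variety of dimension nine. So that presentation does not specialize flatly there. The equations (1) do.

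## 4. The resolution

Let $B\subset G$ be the upper triangular subgroup, and let $\mathfrak n$ be the space of strictly upper triangular matrices.

**Lemma 5.** *The map $B\times U\to G$, $(b,S)\mapsto b^\top Sb$, is étale. Consequently, for every $G$-equivariant morphism $T\to G$, the action map $B\times(T\times_GU)\to T$ is étale.*

*Proof.* Both $B\times U$ and $G$ are smooth of dimension 35. By equivariance it suffices to show that the differential at $(1,S)$ is injective.

Suppose $H^\top S+SH+n=0$, with $H$ upper triangular and $n\in\mathfrak n$. Then $H^\top S$ is upper triangular, so $H$ is diagonal. The diagonal of the equation gives $2H=0$, and then $n=0$. The second assertion follows by base change. ∎

Consider triples $(\beta,L,\tau)\in G\times\operatorname{Gr}(3,V)\times\mathbb C^*$ such that
$$\beta|_{L\times L}=0,\qquad\beta(l,x)=-\tau^2\beta(x,l)\quad(l\in L,\ x\in V).\tag{6}$$
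In a basis of determinant one whose first three vectors span $L$, this means
$$\beta=\begin{pmatrix}0&\tau C\\-\tau^{-1}C^\top&D\end{pmatrix}.\tag{7}$$
The number $\det C$ is independent of the basis, and $\det\beta=(\det C)^2$.

Let $\widetilde{\mathcal W}$ be defined by (6) and $\det C=-1$. It is a locally trivial bundle over $\operatorname{Gr}(3,V)\times\mathbb C^*$ with fibre $SL_3\times\operatorname{Mat}_3$. So it is smooth over $\mathbb C^*$, with irreducible fibres $\widetilde W_\tau$ of dimension 26. Define
$$\mathcal Y=\{(S,L,\tau)\in\widetilde{\mathcal W}:S\in U\}.$$
By Lemma 5, $\mathcal Y$ is smooth over $\mathbb C^*$ of relative dimension six.

Put $s=\tau+\tau^{-1}$. For the matrix (7) we have
$$\operatorname{Pf}\Omega=-s^3\det C.\tag{8}$$
Moreover, $M$ is block upper triangular with scalar diagonal blocks $-\tau^2$ and $-\tau^{-2}$. Hence (5) and $\operatorname{Pf}\Omega=s^3$ hold on $\widetilde{\mathcal W}$. They imply the first equation in (1) where $s\ne0$, and so everywhere. Forgetting $L$ thus gives a projective morphism
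$$\pi:\widetilde{\mathcal W}\to\mathcal W\times_{\mathbb A^1}\mathbb C^*.$$

**Lemma 6.**

* (a) *Over $\tau^4\ne1$, the map $\pi$ is an isomorphism.*
* (b) *The scheme $W_0$ is reduced and normal. For $\tau=\pm i$, the fibre of $\pi$ over $\beta$ is a point if $\Omega\ne0$, and is $\mathbb P^3$ if $\Omega=0$.*
* (c) *For $\tau=\pm1$, the fibre of $\pi$ over $\beta$ is the Lagrangian Grassmannian of a symplectic space of dimension $6-2\operatorname{rk}Q$.*

*In every case $\widetilde W_\tau\to W_s$ is surjective, and the points with a one-point fibre form a single open $G$-orbit $W_s^\circ$.*

*Proof.* (a) Equation (5) reads $(M+\tau^2)(M+\tau^{-2})=0$. Since $\tau^2-\tau^{-2}$ is invertible, the trivial bundle $V$ splits into eigenbundles $L\oplus L'$ with eigenvalues $-\tau^2$ and $-\tau^{-2}$.

For $x,y\in L$ we have $\beta(y,x)=-\tau^2\beta(x,y)=\tau^4\beta(y,x)$. So $L$ is isotropic, and likewise $L'$. Both have rank three because $\beta$ is nondegenerate. Now (6) holds, and (8) gives $\det C=-1$. This constructs the inverse morphism. Bases of $L$ and $L'$ can be chosen with $C=-1$ and $D=0$, so $W_s$ is one orbit.

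(b) Here $(M-1)^2=0$, so $Q=\beta(1+M)$ is invertible. Put
$$N=Q^{-1}\Omega=(1+M)^{-1}(1-M)\in\mathfrak{so}(Q).$$
The equations (1) become $N^2=0$ and $\Omega^\#=0$.

For fixed $Q$, these quadrics vanish on the closure $\overline{O}_{\min}$ of the minimal nilpotent orbit. They span irreducible $SO_6$-modules of dimensions 20, 1 and 15. The closure of a highest weight orbit is normal, and by Kostant's theorem its ideal is generated by the quadrics complementary to the Cartan square [BK, Ch. 3]. Here that complement has dimension $120-84=36$. So our quadrics generate the ideal.

Since $\beta=Q(1+N)/2$, the condition $\det\beta=1$ becomes $\det Q=64$. Therefore $W_0$ is the homogeneous bundle over $SL_6/SO_6$ with fibre $\overline O_{\min}$. It is reduced and normal, and $\{\Omega\ne0\}$ is one orbit.

Conditions (6) say that $L$ is a maximal $Q$-isotropic subspace contained in $\ker N=(\operatorname{im}N)^\perp$. The condition $\det C=-1$ selects one of the two families of maximal isotropic subspaces, each of which is a $\mathbb P^3$. If $N\ne0$, then $\operatorname{im}N$ is an isotropic plane, and it lies in exactly one member of each family.

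(c) Here $\Omega$ is invertible and $(M+1)^2=0$. So $N=\Omega^{-1}Q\in\mathfrak{sp}(\Omega)$ has square zero. Conditions (6) say that $L$ is Lagrangian and $\operatorname{im}N\subset L\subset\ker N$. The condition on $\det C$ follows from (8). The fibre is thus the Lagrangian Grassmannian of $\ker N/\operatorname{im}N$.

It is a point exactly when $\operatorname{rk}Q=3$, which occurs for general $D$ in (7). These $\beta$ form one orbit: $G$ is transitive on skew forms with a given nonzero Pfaffian, and $Sp_6$ is transitive on the elements of $\mathfrak{sp}_6$ of Jordan type $(2,2,2)$. ∎

**Lemma 7.** *The variety $\mathcal Y$ and all its fibres $Y_\tau$ are irreducible.*

*Proof.* By Lemmas 4 and 6(a) and by (A2), the generic fibre of $\mathcal Y\to\mathbb C^*$ is irreducible. This morphism is smooth, so $\mathcal Y$ is irreducible.

Let $V_1=\langle e_1,e_2,e_3\rangle$. The condition $L\cap V_1=0$ defines a dense open $B$-invariant subset of $\widetilde W_\tau$. By Lemma 5, it defines an open subset $\mathcal Y^\flat\subset\mathcal Y$ that is dense in every $Y_\tau$. On $\mathcal Y^\flat$ write
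$$S=\begin{pmatrix}S_1&K\\0&S_2\end{pmatrix},\qquad L=\{(\tau\psi y,y):y\in\mathbb C^3\}.$$
Given the first condition in (6), the second need only be tested on $x\in V_1$. The defining conditions of $\mathcal Y$ become
$$K=-(\tau S_1+\tau^{-1}S_1^\top)\psi,\qquad S_2=\psi^\top S_1^\top\psi,\qquad\det\psi=1.$$
The first determines $K$, and the others do not involve $\tau$. So $\mathcal Y^\flat\cong\mathcal G\times\mathbb C^*$ over $\mathbb C^*$, for some variety $\mathcal G$. Since $\mathcal Y$ is irreducible, so is $\mathcal G$, and hence so is each $Y_\tau$. ∎

## 5. Proof of Theorem 3

**The equations.** The irreducible variety $\mathcal Y$ surjects onto $\mathcal Z$. By Lemma 4, $\mathcal Z=\mathcal X$ as sets. For $c\ne\pm2$, Lemmas 5 and 6 show that $Z_c$ is reduced and normal, so $Z_c=X_c$ as schemes. Lemma 4 gives the same equality for $c=\pm2$.

Let $\mathcal I$ be the ideal of $\mathcal X$ in $\mathcal Z$. Since $\mathcal X$ is flat, $\mathcal I=(s-c)\mathcal I$ for every $c\in\mathbb C$. Nakayama's lemma at each closed point gives $\mathcal I=0$. This proves part 1.

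Each $X_s$ is irreducible by Lemma 7. It is normal by the above, or by [BS, Thm. 1.1] when $s=\pm2$.

Put $X_s^\circ=W_s^\circ\cap U$. By Lemma 5 this intersection is transverse, so $X_s^\circ$ is smooth, and its preimage is dense in $Y_\tau$. Over $X_s^\circ$ the map $Y_\tau\to X_s$ is bijective, hence an isomorphism by Zariski's main theorem. So $Y_\tau\to X_s$ is a projective resolution.

**Lemma 8.** *The Poisson bracket is nondegenerate on $X_s^\circ$.*

*Proof.* By Lemma 5, the space
$$\mathfrak g_S=\{H\in\mathfrak{sl}_6:H^\top S+SH\in\mathfrak n\}$$
has dimension 15, and $H\mapsto H^\top S+SH$ maps it onto $T_SX_s^\circ$.

We claim that for each $i<j$ there is a traceless matrix $H^{ij}$ of functions on $\mathcal X$ such that:

* $\{a_{ij},S\}=(H^{ij})^\top S+SH^{ij}$;
* $H^{ij}$ is supported in the block $[i,j]\times[i,j]$, and its $(j,i)$ entry is $-1$.

For $j=i+1$ and $a=a_{ij}$, (A4) shows that the block $\begin{pmatrix}a/2&1\\-1&-a/2\end{pmatrix}$ works. Given $H^{ij}$ with $j\le5$, apply the Poisson automorphism $d_j$. Since $d_j(a_{ij})=a_{i,j+1}$ and $d_j(S)=P_j^\top SP_j$, the Leibniz rule shows that we may take
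$$H^{i,j+1}=\big(P_j\,d_j(H^{ij})-\{a_{i,j+1},P_j\}\big)P_j^{-1}.$$
This matrix is traceless and has the required support. Its $(j+1,i)$ entry is $-1$, because $P_je_j=e_{j+1}$.

The second property makes the fifteen matrices $H^{ij}(S)$ linearly independent: in a relation, consider a term with $j-i$ maximal. So they form a basis of $\mathfrak g_S$, and Hamiltonian vector fields span $T_SX^\circ_s$. ∎

**The symplectic form.** The sets $X_s^\circ$ together form an open subset of $\mathcal X\times_{\mathbb A^1}\mathbb C^*$. Over it, $\pi$ is a fibrewise isomorphism of flat families, hence an isomorphism. The complement of its preimage consists of proper closed subsets of four fibres, so it has codimension at least two in $\mathcal Y$.

The relative Poisson bivector therefore extends to a section $\theta$ of $\wedge^2T_{\mathcal Y/\mathbb C^*}$. By Lemma 8, the section $\theta^3$ of the line bundle $\wedge^6T_{\mathcal Y/\mathbb C^*}$ has no zeros outside codimension two. Hence it has no zeros, and $\theta^{-1}$ is a relative symplectic form. Each $Y_\tau\to X_s$ is thus a symplectic resolution.

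**The singular points.** The fibres over $X_s\setminus X_s^\circ$ have positive dimension, so this set has codimension at least two. The bracket is therefore nondegenerate on the whole smooth locus of $X_s$. The Poisson map $Y_\tau\to X_s$ is then étale over that locus, which must equal $X_s^\circ$.

By Lemma 6, $X_s$ is smooth for $s\neq0,\pm2$. The singular locus of $X_{\pm2}$ is $\{\operatorname{rk}Q\le2\}$, which for $s=2$ contains the trivial character. The singular locus of $X_0$ is $\{\Omega=0\}=\{1\}$. The map $S\mapsto Q^{-1/2}\Omega Q^{-1/2}$ is an isomorphism of analytic germs $(U,1)\to(\mathfrak{so}_6,0)$, and it carries $X_0$ to $\overline O_{\min}$. This proves part 2.

**The fibre $Y_1$.** Let $E\subset Y_1$ be the preimage of the singular locus. On $Y_1$ the form $Q$ descends to $V/L$. The set $E$ is the zero set of its determinant, a section of $\det(V/L)^{-2}$. So $E$ is a divisor.

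The singular locus of $\mathfrak X_2$ is the set of reducible characters [BS, §2], an irreducible fourfold. The fibres over it are projective lines, except where $\operatorname{rk}Q=1$. There $a_{ij}=\pm2$, so there are finitely many such points, and their fibres have dimension three. Hence $E$ is irreducible. Since $\det(V/L)$ is the Plücker bundle, $-E$ is relatively ample.

The blow-up $Y'$ of the reduced singular locus is also a symplectic resolution [BS]. Two projective crepant resolutions are isomorphic in codimension one [KM, Cor. 3.54]. So $Y'$ has a single exceptional prime divisor $E'$, corresponding to $E$, and $-E'$ is relatively ample because $Y'$ is the blow-up. Both resolutions therefore equal $\operatorname{Proj}\bigoplus_{m\ge0}\pi_*\mathcal O(-mE)$. This proves part 3. ∎

## 6. First-order deformations

The variety $\mathfrak X_g$ has symplectic singularities. Its smooth locus $\mathfrak X_g^{\rm reg}$ consists of the irreducible characters, and the complement has codimension $4g-6$ [BS].

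Let $\mathsf T_g$ be the vector space of isomorphism classes of Poisson deformations of $\mathcal O_g$ over $\mathbb C[\epsilon]/(\epsilon^2)$. We use the following result of Namikawa [Na, Introduction; Props. 1.11, 4.2 and the proof of Thm. 5.1].

> Let $X$ be an affine variety with symplectic singularities. Let $X^\dagger$ be the open set where $X$ is smooth, or is locally the product of a smooth germ and a rational double point. The space of first-order Poisson deformations of $X$ has dimension $b_2(\widetilde{X^\dagger})$, where $\widetilde{X^\dagger}$ is the minimal resolution.

**Lemma 9.** *We have $H^1(\mathfrak X_g^{\rm reg},\mathbb C)=0$. Moreover, $\dim\mathsf T_2=2$ and $\dim\mathsf T_g=1$ for $g\ge3$.*

*Proof.* Let $g=2$. The Poincaré polynomial of the symplectic resolution $Y_1$ is $1+2z^2+23z^4+34z^6$ [FM]. The set $\mathfrak X_2^\dagger$ is the complement of the sixteen central characters [BS, §2]. Removing their fibres, which have codimension three, does not change $b_2$. So $\dim\mathsf T_2=2$. Next consider the exact sequence
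$$0=H^1(Y_1)\to H^1(Y_1\setminus E)\to\mathbb C[E]\to H^2(Y_1).$$
The last map is injective, because $E$ has negative degree on a contracted line. So $H^1(Y_1\setminus E)=0$.

Let $g\ge3$. Then $\mathfrak X_g^\dagger=\mathfrak X_g^{\rm reg}$. Fix a complex structure on the surface. By Hitchin and Donaldson [Hi], $\mathfrak X_g^{\rm reg}$ is diffeomorphic to the moduli space of stable $SL_2$ Higgs bundles. That space contains $T^*\mathcal N$, where $\mathcal N$ is the moduli space of stable bundles with trivial determinant. The complement has complex codimension at least two [Fa, Thm. II.6].

In the smooth stack of all $SL_2$-bundles, the non-stable bundles have codimension $g-1\ge2$. So $\mathfrak X_g^{\rm reg}$, $\mathcal N$ and this stack have the same $b_1$ and $b_2$. The Poincaré series of the stack is $(1+z^3)^{2g}/((1-z^2)(1-z^4))$ [AB]. Hence $b_1=0$ and $b_2=1$. ∎

Put $r=2$ if $g=2$, and $r=1$ otherwise. Take $\Lambda=\mathbb C[\epsilon]/(\epsilon^2)$, $h=0$, $\lambda=1+\epsilon\lambda_1$ and $\sigma=2+\epsilon\sigma_1$, omitting $\sigma$ if $g\geq3$. The deformations $\mathbf A_g(\mathbf p)$ then define a linear map $\kappa:\mathbb C^r\to\mathsf T_g$.

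**Proposition 10.** *The map $\kappa$ is an isomorphism. Every Poisson derivation of $\mathcal O_g$ has the form $\{f,\cdot\}$ with $f\in\mathcal O_g$.*

*Proof.* By Lemma 9, the first assertion follows from injectivity. Suppose that the deformation with parameters $(\lambda_1,\sigma_1)$ is trivial.

If $g=2$, the trivial character then lifts to a $\mathbb C[\epsilon]/(\epsilon^2)$-point of $\mathcal X$ over $s=2+\epsilon\sigma_1$. At this point write $M=M_0+\epsilon M_1$. All entries of $Q$ equal 2 at the trivial character, so $M_0+1=S^{-1}Q$ has rank one. Equation (5) says that $(M+1)^2=(4-s^2)M$. Its coefficient of $\epsilon$ is
$$(M_0+1)M_1+M_1(M_0+1)=-4\sigma_1M_0.$$
The left side has rank at most two, and $M_0$ is invertible. So $\sigma_1=0$.

In every genus, the deformation now only multiplies the bracket by $1+\epsilon\lambda_1$. If $\lambda_1\ne0$, triviality gives a vector field $\xi$ on $\mathfrak X_g^{\rm reg}$ with $L_\xi\omega=\omega$, where $\omega$ is the Goldman form. Then $\omega=d\iota_\xi\omega$ is exact.

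However, the real part of a nonzero multiple of $\omega$ is Hitchin's Kähler form on the Higgs moduli space. A general fibre of the Hitchin map is a compact complex submanifold of positive dimension in the stable locus [Hi]. So $\omega$ is not exact, and $\lambda_1=0$.

Finally, a Poisson derivation $\xi$ gives a closed algebraic one-form $\iota_\xi\omega$ on $\mathfrak X_g^{\rm reg}$. By Lemma 9 and Grothendieck's algebraic de Rham theorem, it is the differential of a regular function. This function extends to $\mathfrak X_g$ by normality. ∎

## 7. Proofs of Theorem 1 and Corollary 2

Call a pair $(\mu,\nu)$ of bilinear operations on $\mathcal O_g$ a *cocycle* if $ab+\epsilon\mu(a,b)$ and $\{a,b\}+\epsilon\nu(a,b)$ define a first-order Poisson deformation. For a linear map $\phi:\mathcal O_g\to\mathcal O_g$, let $\partial\phi$ be the cocycle obtained by transporting the trivial deformation along $1+\epsilon\phi$. Then $\mathsf T_g$ is the space of cocycles modulo those of the form $\partial\phi$. Also, $\partial\phi=0$ exactly when $\phi$ is a Poisson derivation.

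A basis of $\mathbf A_g$ identifies every $\mathbf A_g(\mathbf p)$ with $\mathcal O_g\widehat\otimes\Lambda$ as a module. It also lifts $\kappa$ to a map into cocycles.

Fix $n\ge1$ and put $\mathfrak j=\mathfrak m^n/\mathfrak m^{n+1}$. The following three facts hold modulo $\mathfrak m^{n+1}$.

* **(i)** If two $(\Lambda,h)$-deformations agree modulo $\mathfrak m^n$, their difference is a cocycle with coefficients in $\mathfrak j$. Indeed, $\mathfrak m\mathfrak j=0$, so subtracting their associativity, Leibniz and Jacobi identities gives the linearized identities. Subtracting the identities $ab-ba=h\{a,b\}$ shows that the difference of the products is symmetric, because $h\mathfrak j=0$.
* **(ii)** Transport along $1+\phi$, where $\phi:\mathcal O_g\to\mathcal O_g\otimes\mathfrak m^n$, adds $\partial\phi$ to the operations.
* **(iii)** Replacing $\mathbf p$ by $\mathbf p+\delta$, where $\delta\in(\mathfrak m^n)^r$, adds $\kappa(\delta)$ to the operations of $\mathbf A_g(\mathbf p)$. This is Taylor's formula, since $v=1+\lambda h/4$ is unchanged modulo $\mathfrak m^{n+1}$.

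**Existence in Theorem 1.** Suppose a deformation $\mathcal D$ agrees with $\mathbf A_g(\mathbf p)$ modulo $\mathfrak m^n$. For $n=1$ this holds with any $\mathbf p$.

By (i) and Proposition 10, their difference modulo $\mathfrak m^{n+1}$ has the form $\kappa(\delta)+\partial\phi$. Lift $\delta$ and $\phi$ from $\mathfrak j$ to $\mathfrak m^n$. Transport $\mathcal D$ along $1-\phi$, and replace $\mathbf p$ by $\mathbf p+\delta$. By (ii) and (iii), the two structures now agree modulo $\mathfrak m^{n+1}$.

The successive corrections converge $\mathfrak m$-adically. Their limits give a parameter $\mathbf p$ and an isomorphism $\mathcal D\cong\mathbf A_g(\mathbf p)$.

**Uniqueness in Theorem 1.** Let $\Phi:\mathbf A_g(\mathbf p)\to\mathbf A_g(\mathbf p')$ be an isomorphism. Suppose $\mathbf p\equiv\mathbf p'$ and $\Phi\equiv1$ modulo $\mathfrak m^n$, as is true for $n=1$. Write $\Phi\equiv1+\phi$ modulo $\mathfrak m^{n+1}$.

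By (ii) and (iii), $\kappa(\mathbf p'-\mathbf p)=\partial\phi$. Proposition 10 gives $\mathbf p\equiv\mathbf p'$ modulo $\mathfrak m^{n+1}$. Hence $\partial\phi=0$, and $\phi=\{f,\cdot\}$ for some $f\in\mathcal O_g\otimes\mathfrak j$.

Lift $f$ to $f_n\in\mathfrak m^n\mathbf A_g(\mathbf p)$. The operator $\{f_n,\cdot\}$ is a topologically nilpotent derivation of both the product and the bracket, so its exponential is an automorphism. Replacing $\Phi$ by $\Phi\circ\exp(-\{f_n,\cdot\})$ makes it the identity modulo $\mathfrak m^{n+1}$. By induction, $\mathbf p=\mathbf p'$. ∎

The same induction shows that every automorphism of the deformation $\mathbf A_g(\mathbf p)$ is a convergent product of automorphisms $\exp\{f_n,\cdot\}$ with $f_n\in\mathfrak m^n\mathbf A_g(\mathbf p)$.

**Proof of Corollary 2.** By Theorem 1 we may take $\mathcal D=\mathbf A_g(\mathbf p)$. Put $\Lambda'=\mathbb C[[h]][\epsilon]/(\epsilon^2)$. Sending $u$ to the class of the first-order deformation $\mathbf A_g(\mathbf p+\epsilon u)$ of $\mathcal D$ defines a $\mathbb C[[h]]$-linear map
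$$\Theta:\mathbb C[[h]]^r\to HH^2_{\mathbb C[[h]]}(\mathcal D).$$
Since $h$ is not a zero divisor, algebra isomorphisms over $\Lambda'$ preserve brackets. So $\Theta$ is injective, by uniqueness in Theorem 1.

Let $c$ be a Hochschild 2-cocycle. The product $ab+\epsilon hc(a,b)$, together with its commutator divided by $h$, is a $(\Lambda',h)$-deformation. By Theorem 1 it is isomorphic to some $\mathbf A_g(\mathbf p'+\epsilon u)$. Reducing modulo $\epsilon$ gives $\mathbf p'=\mathbf p$ and an automorphism of $\mathcal D$.

This automorphism is a convergent product of exponentials $\exp\{f_n,\cdot\}$. Lifting the $f_n$ lifts it to $\mathbf A_g(\mathbf p+\epsilon u)$. So we may assume that the isomorphism is the identity modulo $\epsilon$, which means $h[c]=\Theta(u)$. Thus $h$ annihilates the cokernel of $\Theta$, and $\Theta$ becomes an isomorphism after inverting $h$. ∎
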